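\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\Crefname{claim}{Claim}{Claims}

\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\Val}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\Replay}{\mathsf{Replay}}
\DeclareMathOperator{\nxt}{succ}
\DeclareMathOperator{\prv}{pred}

\title{\textbf{A Polynomial Round Lower Bound for Generalized Sorting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
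\setlength{\parskip}{0.2cm}
In \emph{generalized sorting}, the $n$ vertices of a known graph have a hidden order, consecutive vertices are adjacent, and only adjacent vertices may be compared. We consider algorithms that submit their comparisons in a small number of parallel rounds.

Ordinary sorting can be done with $O(n\log n)$ comparisons in $O(\log n)$ rounds. A series of papers in 2026 showed that $O(n\log n)$ comparisons suffice on every graph, so forbidding pairs does not raise the worst-case cost of a sequential algorithm. Those results give no comparable bound on the number of rounds.

We prove that no such bound exists. A randomized algorithm with $r$ rounds needs $\tOm(n^{4/3}/r^{22})$ comparisons on some graph. Near-linear query complexity therefore requires polynomially many rounds, and polylogarithmically many rounds require $\tOm(n^{4/3})$ comparisons. The proof builds a graph in which the hidden order creates and erases secrets using only edges whose directions are known in advance. We also show that $\tO(n^{3/2})$ comparisons suffice in polylogarithmically many rounds.
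\end{abstract}

\section{Introduction}

An instance of \emph{generalized sorting} \cite{HKK} consists of a known graph $G=(V,E)$ with $n$ vertices and a hidden total order $\prec$ on $V$. The order is \emph{promised}, meaning that it traces a Hamiltonian path of $G$. A query names an edge and returns its direction, from the earlier endpoint to the later one. The algorithm must output $\prec$. We study this problem in Valiant's parallel comparison model \cite{Val}, where queries are made in rounds and each round may depend only on the answers from earlier rounds.

\paragraph{Background:}
On the complete graph, parallelism is essentially free. The sorting network of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} makes $O(n\log n)$ comparisons in $O(\log n)$ rounds. The same bounds hold for matching nuts and bolts \cite{KMS}, the best-known problem with forbidden comparisons. With $r\le\log n$ rounds, ordinary sorting needs $\Omega(rn^{1+1/r})$ comparisons, even with randomization \cite{HH,AAV,AA}.

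For arbitrary graphs, the sequential complexity was determined only this year. Huang, Kannan, and Khanna \cite{HKK} gave a bound of $\tO(n^{3/2})$, and Kuszmaul and Narayanan \cite{KN} gave $\tO(\sqrt{n|E|})$. Khanna, Putterman, and Song \cite{KPS} reached $O(n\log^4 n)$, which Mumey \cite{Mum} matched in polynomial time. Daliri and Mackey \cite{DM} and Behnezhad and Ferrante \cite{BF} then obtained the optimal $O(n\log n)$.

Both optimal algorithms predict the direction of every edge and then correct the prediction with the procedure of Lu, Ren, Sun, and Zhang \cite{LRSZ}, which settles one vertex after another. To our knowledge, the only lower bound on rounds has been the one inherited from the complete graph, and it allows $O(n\log n)$ queries once $r=\log n$. This leaves a basic question:

\begin{quote}
\emph{Can every graph be sorted with $\tO(n)$ queries in polylogarithmically many rounds?}
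\end{quote}

\paragraph{Our result:}
The answer is no, by a polynomial margin.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
For every sufficiently large $n$ and every $r\ge1$, there is an $n$-vertex graph on which any randomized $r$-round algorithm for generalized sorting with success probability at least $2/3$ makes $\tOm(n^{4/3}/r^{22})$ queries in the worst case.
\end{theorem}
\end{tcolorbox}

In particular, $\tO(n)$ queries require $\tOm(n^{1/66})$ rounds, and $n^{o(1)}$ rounds require $n^{4/3-o(1)}$ queries. We have not optimized the exponent $22$. The bound holds even if the algorithm is handed a prediction with only $\tO(r^8n^{2/3})$ wrong edges (\Cref{lem:full}). Thus the correction task of \cite{LRSZ} is itself inherently sequential.

The main ingredient is a gadget that copies secrets from one set of paths to another without changing the direction of any edge between the two sets. \Cref{sec:tech} describes it informally. We complement the lower bound with an algorithm, given in \Cref{sec:upper}.

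\begin{theorem}\label{thm:upper}
On every $n$-vertex graph, generalized sorting can be solved with high probability using $\tO(n^{3/2})$ queries in $O(\log^4 n)$ rounds.
\end{theorem}

\Cref{thm:upper} bounds queries and rounds only; the algorithm takes exponential time between rounds. The two theorems place the optimal exponent for polylogarithmically many rounds between $4/3$ and $3/2$. We do not determine it.

\paragraph{Further related work:}
Polynomial lower bounds on rounds are known for other oracle problems, such as finding a matroid basis \cite{KUW} and minimizing a submodular function \cite{CCK}. As in pointer chasing \cite{NW}, our instance makes one secret cheap to find once a neighboring secret is known. Our analysis is an encoding argument in the style of Gennaro and Trevisan \cite{GT}. The difficulty specific to sorting is that all answers must come from a single Hamiltonian path in a graph that the algorithm knows.

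\section{Our Techniques}\label{sec:tech}

This section is informal. It ignores factors polynomial in $r$ and $\log n$, and the proofs do not depend on it.

\paragraph{Hiding one edge behind two secrets.}
Take two families of $K$ paths, which we call \emph{wires}. Each wire has two consecutive segments with positions $1,\dots,K$. Within a family, give the wires distinct secret \emph{phases} in $\{1,\dots,K\}$, and cut the wire of phase $p$ at position $p$ of both segments. The hidden order visits all first parts, then the middle parts by increasing phase, and then all last parts. For each $p$, it steps directly from the middle part of phase $p$ in the first family to the one in the second.

To permit this step, we join position $p$ of the second segment of every wire in the first family to position $p$ of the first segment of every wire in the second. All $K^2$ of these \emph{links} point from the second family to the first, except the one that is used. Finding that link costs about $K^2$ queries, although we spent only $O(K)$ vertices per phase. If one of its two wires is already known, the cost drops to $K$.

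Now stack many families in layers. A sequential algorithm walks through the layers at a cost of $K$ per secret, which is linear in total. An $r$-round algorithm can walk only $O(r)$ layers from any starting point, and a new starting point costs $K^2$.

\paragraph{The obstacle.}
The first parts of the wires must also be threaded into the Hamiltonian path, so the path must leave each wire at its secret cut. A typical position lies before the cut with constant probability. An edge whose direction depends on this event lets the algorithm find the cut by binary search, on all wires at once. The same problem arises when the path enters the last parts.

\paragraph{Key ingredient: copying secrets along fixed edges.}
We let the path leave a new wire along an edge that has the same direction in every instance. Take $K$ old families and $K$ new ones. Put an edge from position $y$ of wire $v$ in new family $x$ to position $x$ of wire $v$ in old family $y$. New family $x$ is visited just after the old wires of phase $x$ have stopped in front of position $x$, and before any other old wire reaches that position. Hence all of these edges point from new to old.

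If wire $v$ of old family $y$ has phase $x$, the path can climb wire $v$ of new family $x$ to position $y$ and cross over to the waiting old wire. This gives the new wire phase $y$. The $K\times K$ array of secrets has been transposed onto new wires, and no edge between old and new wires reveals anything. The time reversal of this gadget disposes of wires that are no longer needed. There are $K^2$ secrets on $K^3$ vertices, and each costs $K^2$ queries, which explains the exponent $4/3$.

\paragraph{Refreshing the secrets.}
Exact copies would be useless, since the first generation of wires is exposed. We therefore make each secret a string of about $\log K$ bits, and each copy drops the oldest bit and appends a random one. To allow this choice, a secret occupies a small \emph{bundle} of wires, and the order in which these wires are visited selects the next bundle. A few spare bundles absorb collisions between secrets.

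\paragraph{Counting starting points.}
The outer layers, the outer generations, and the spare bundles do leak information. This information has a short description, which we give away. An encoding argument shows that each bit of it is worth at most one free starting point. That is far fewer than an $r$-round algorithm needs.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $\Z_d=\{0,\dots,d-1\}$, with addition modulo $d$ and the usual order. Tuples are ordered lexicographically. Logarithms are natural, and $\tO$ and $\tOm$ hide powers of $\log n$. The standard estimates that we use are listed in \Cref{sec:ineq}.

A deterministic $r$-round algorithm chooses a list of edges in each round, as a function of the earlier answers, and outputs an order after round $r$. We take it to be defined, and to obey its bounds on rounds and queries, on every sequence of answers. A randomized algorithm is a distribution over deterministic ones. By averaging, it suffices to give one graph and one distribution over promised orders on which every deterministic algorithm is unlikely to succeed.

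\section{The Hard Distribution}\label{sec:dist}

We first define the secrets without reference to a graph. We then state the lemma that turns them into a sorting instance, and prove it in \Cref{sec:build,sec:dir}.

Fix $r\ge1$, a large absolute integer constant $C$, and a sufficiently large integer $q$. Set
\[
\lambda=Cr^2q^2,\qquad \mu=\lambda^2q^2,\qquad A=(1+1/\lambda)\mu,\qquad d=2A,\qquad K=2^q\mu,\qquad N=\lambda^2K^2 .
\]
We assume that $\lambda\le 2^q$. All six parameters are then integers of size $2^{O(q)}$, with a constant that does not depend on $C$.

\paragraph{Cells and values.}
A \emph{cell} is a tuple $c=(t,j,g,p)\in[\lambda]^2\times[K]^2$. Its coordinates are its \emph{generation}, \emph{layer}, \emph{group}, and \emph{phase}. There are $N$ cells. The $K$ cells that share $(t,j,g)$ form a \emph{row}. The \emph{child} and \emph{parent} of $c$, when they exist, are
\[
c^+=(t+2,j,p,g)\qquad\text{and}\qquad c^-=(t-2,j,p,g).
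\]
Note that group and phase are exchanged.

A \emph{value} is a pair in $\Val=\{0,1\}^q\times[A]$, made of a \emph{label} and a \emph{copy number}. Thus $|\Val|=(1+1/\lambda)K$. Call $v'$ a \emph{successor} of $v$, and $v$ a \emph{predecessor} of $v'$, if the last $q-1$ bits of the label of $v$ are the first $q-1$ bits of the label of $v'$. Every value $v$ has exactly $d$ successors and $d$ predecessors. Enumerate them as $\nxt_\delta(v)$ and $\prv_\delta(v)$ for $\delta\in\Z_d$.

A map $\phi$ from cells to $\Val$ is a \emph{valid assignment} if it is injective on every row and $\phi(c^+)$ is a successor of $\phi(c)$ whenever $c^+$ exists.

\paragraph{A random assignment.}
The cells split into maximal sequences $c,c^+,c^{++},\dots$, which we call \emph{lineages}. Draw independent uniform bits for each lineage, and give its $i$th cell the label formed by bits $i,\dots,i+q-1$. The cells of one row that have a given label form a \emph{class}. Independently for each class, assign the copy numbers $1,\dots,k$ by a uniformly random bijection, where $k$ is the size of the class. Call the result $\phi$.

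\begin{claim}\label{clm:valid}
The map $\phi$ is a valid assignment with probability at least $1/2$.
\end{claim}
\begin{proof}
It is valid unless some class has more than $A$ cells. The cells of a row lie in different lineages, so the size of a class is binomial with mean $\mu$. By \Cref{prop:chernoff}, it exceeds $A$ with probability at most $\exp(-\mu/(3\lambda^2))=\exp(-q^2/3)$. There are only $2^{O(q)}$ classes.
\end{proof}

\begin{lemma}\label{lem:embed}
There is a graph $G$ with $O(\lambda^2K^3d^2)$ vertices and, for every valid assignment $\phi$, a promised order $\prec_\phi$ and a \emph{summary} $\alpha(\phi)$ with the following properties. Every edge of $G$ is a fixed edge, a hub edge, or a link.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The direction of a fixed edge does not depend on $\phi$.
\item The summary determines the direction of every hub edge and the set of values used by every row. It takes at most $2^{C_1qN/\lambda}$ values, for an absolute constant $C_1$.
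\item Each link has an \emph{anchor} $c=(t,j,g,p)$, a \emph{partner} $c'=(t',j+1,g,p)$ with $t'\in\{t,t+1\}$, two values $v,v'$, and a default direction, none of which depend on $\phi$. Call the link \emph{live} if $\phi(c)=v$ and $\phi(c')=v'$. A link that is not live has its default direction. The direction of a live link is determined by the values of $c$, $c'$, and their parents and children.
\item Every link whose endpoints are consecutive in $\prec_\phi$ is live. Every cell outside layer $\lambda$ is the anchor of such a link.
\end{enumerate}
\end{lemma}

\section{Building the graph and the order}\label{sec:build}

\paragraph{Wires.}
For every $t,j\in[\lambda]$, $g\in[K]$, and $v\in\Val$, there is a \emph{bundle} $(t,j,g,v)$. It consists of $d$ \emph{wires} $(t,j,g,v,s)$, one for each $s\in\Z_d$. A wire is a path made of five consecutive \emph{segments} $S_1,\dots,S_5$, and a segment is a sequence of \emph{sites} in increasing order.
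\begin{itemize}
\item For odd $i$, segment $S_i$ has a site for each $p\in[K]$, with vertices $\sL_i(p),\sR_i(p)$ in this order.
\item For even $i$, it has a site for each $(p,\kappa)\in[K]\times\Z_d$, with vertices $\sL_i(p,\kappa),\sM_i(p,\kappa),\sR_i(p,\kappa)$ in this order.
\end{itemize}
In both cases we call $p$ the phase of the site and of its vertices. A bundle and its wires are \emph{outer} if $j\in\{1,\lambda\}$, $t\le3$, or $t\ge\lambda-2$. Otherwise they are \emph{inner}.

\paragraph{Pieces.}
Fix a valid assignment $\phi$. For a cell $c$, define $\delta^+(c),\delta^-(c)\in\Z_d$ by
\[
\phi(c^+)=\nxt_{\delta^+(c)}(\phi(c))\qquad\text{and}\qquad \phi(c^-)=\prv_{\delta^-(c)}(\phi(c)),
\]
using $0$ if the child or parent does not exist. The cell $c=(t,j,g,p)$ \emph{occupies} the bundle $(t,j,g,\phi(c))$. No bundle is occupied twice. An occupied bundle and its wires are \emph{active} and have phase $p$. All other bundles and wires are \emph{idle}.

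Consider wire $s$ of the bundle occupied by $c$, and let $\kappa^\pm=s+\delta^\pm(c)$. We \emph{cut} this wire at site $p$ of each odd segment, at site $(p,\kappa^-)$ of $S_2$, and at site $(p,\kappa^+)$ of $S_4$. Cutting at a site separates its vertices from one another. The wire falls into eight \emph{pieces}, in the order
\[
P_0,\ P_1,\ m_2,\ P_2,\ P_3,\ m_4,\ P_4,\ P_5 .
\]
Here $m_2$ and $m_4$ are the single vertices $\sM_2(p,\kappa^-)$ and $\sM_4(p,\kappa^+)$. For $i\in[4]$, the piece $P_i$ runs from the $\sR$-vertex of the cut in $S_i$ to the $\sL$-vertex of the cut in $S_{i+1}$. The pieces of an idle wire are its five segments.

\paragraph{Stages.}
Time is divided into \emph{epochs} $\tau\in[\lambda+3]$. Epoch $\tau$ consists of the \emph{stages} $(\tau,x,\kappa,i)$ with $x\in[K]$, $\kappa\in\Z_d$, and $i\in[5]$, in lexicographic order, followed by a closing stage $(\tau,\infty)$. \Cref{tab:stages} assigns a stage to every piece. Along any wire, the stages strictly increase.

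\begin{table}[h]
\centering
\begin{tabular}{ll@{\qquad}ll@{\qquad\qquad}ll}
\toprule
\multicolumn{4}{l}{Active wire of phase $p$} & \multicolumn{2}{l}{Idle wire}\\
\midrule
$P_0$ & $(t,g,s,3)$ & $P_3$ & $(t+2,p,\kappa^+,2)$ & $S_1$ & $(t,g,s,3)$\\
$P_1$ & $(t,g,s,5)$ & $m_4$ & $(t+2,p,\kappa^+,3)$ & $S_2$ & $(t,\infty)$\\
$m_2$ & $(t+1,p,\kappa^-,3)$ & $P_4$ & $(t+3,g,s,1)$ & $S_3$ & $(t+1,\infty)$\\
$P_2$ & $(t+1,p,\kappa^-,4)$ & $P_5$ & $(t+3,g,s,3)$ & $S_4$ & $(t+2,\infty)$\\
 & & & & $S_5$ & $(t+3,g,s,3)$\\
\bottomrule
\end{tabular}
\caption{The stages of the pieces of wire $(t,j,g,v,s)$.}
\label{tab:stages}
\end{table}

As $s$ ranges over $\Z_d$, so do $\kappa^-$ and $\kappa^+$. Hence, for every cell $c$ and every $\kappa\in\Z_d$, the bundle of $c$ has exactly one piece of each type whose stage has third coordinate $\kappa$. We denote these pieces by $P_i(c,\kappa)$, $m_2(c,\kappa)$, and $m_4(c,\kappa)$.

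\paragraph{The graph.}
The graph does not depend on $\phi$. Besides the wires, it has $H+1$ \emph{hubs} for each stage, where $H=4\lambda K|\Val|d$. There are $O(\lambda^2K^2d)$ wires of length $O(Kd)$, and $O(\lambda Kd)$ stages. So the graph has $O(\lambda^2K^3d^2)$ vertices.

The \emph{fixed edges} are the edges of the wires, a path through all hubs in the order of their stages, and the following edges for every wire $w=(t,j,g,v,s)$ and every $(x,\kappa)\in[K]\times\Z_d$. An edge is omitted if one of its wires does not exist.
\begin{itemize}
\item A \emph{birth edge} from $\sL_1(g)$ on wire $(t+2,j,x,\nxt_{\kappa-s}(v),\kappa)$ to $\sM_4(x,\kappa)$ on $w$.
\item A \emph{death edge} from $\sM_2(x,\kappa)$ on $w$ to $\sR_5(g)$ on wire $(t-2,j,x,\prv_{\kappa-s}(v),\kappa)$.
\item A \emph{splice edge} from the last vertex of $w$ to the first vertex of wire $(t+3,j,g,v,s)$.
\end{itemize}
The \emph{links} join a wire $w=(t,j,g,v,s)$ to a wire $w'=(t',j+1,g,v',s')$, for all $v$ and $v'$.
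\begin{itemize}
\item \emph{Type $i\in[4]$.} Here $t'=t$, and we require $s'=s$ if $i\in\{1,4\}$. For every $p$, join each $\sL$-vertex of phase $p$ in $S_{i+1}$ of $w$ to each $\sR$-vertex of phase $p$ in $S_i$ of $w'$.
\item \emph{Type $0$.} Here $t'=t+1$. For every $(p,\kappa)$, join $\sM_4(p,\kappa)$ on $w$ to $\sM_2(p,\kappa)$ on $w'$.
\end{itemize}
Such a link has anchor $(t,j,g,p)$, partner $(t',j+1,g,p)$, and values $v,v'$. Its default direction is from $w'$ to $w$. It is live exactly when both wires are active with phase $p$.

Finally, we add the \emph{hub edges}. Every vertex of an outer wire is adjacent to every hub. The \emph{ports} of an inner wire are the last vertex of $S_1$, the first vertex of $S_5$, and both ends of $S_2$, $S_3$, and $S_4$. A port is adjacent to the hubs of the stage that its segment would receive if the wire were idle.

\paragraph{The order.}
We chain pieces together by the following rules, applied for all cells $c=(t,j,g,p)$, all $\kappa$, and all wires, whenever both pieces exist.
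\begin{enumerate}[label=(R\arabic*)]
\item For $i\in[4]$, the piece $P_i(c,\kappa)$ is followed by $P_i((t,j+1,g,p),\kappa)$.
\item The piece $m_2(c,\kappa)$ is followed by $P_5(c^-,\kappa)$.
\item The last piece of wire $(t,j,g,v,s)$ is followed by the first piece of wire $(t+3,j,g,v,s)$.
\item The piece $P_0(c^+,\kappa)$ is followed by $m_4(c,\kappa)$.
\item The piece $m_4(c,\kappa)$ is followed by $m_2((t+1,j+1,g,p),\kappa)$.
\end{enumerate}
By \Cref{tab:stages}, each rule chains two pieces of the same stage. Each piece has at most one piece before it and at most one after it. The rules create no cycle: (R1) and (R5) increase the layer, and within a layer the other rules advance along the pattern
\[
m_2\ \xrightarrow{\ \text{death}\ }\ (P_5\text{ or }S_5)\ \xrightarrow{\ \text{splice}\ }\ (P_0\text{ or }S_1)\ \xrightarrow{\ \text{birth}\ }\ m_4 .
\]
The pieces of each stage therefore form disjoint maximal sequences, which we call \emph{runs}.

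We number the runs of each stage as follows. A stage holding pieces $P_1$ or $P_4$ has one run for each phase $p$, and this run gets number $p$. A stage holding pieces $P_2$ or $P_3$ has one run for each group $g$, and this run gets number $g$. In all other stages, we sort the runs by the index $(t,j,g,v,s)$ of the wire on which they start. A stage has at most $H$ runs, since it involves at most four generations and at most one piece per wire.

The order $\prec_\phi$ lists the hubs along their path and inserts run $k$ of each stage between hubs $k$ and $k+1$ of that stage. Each piece is traversed in the direction of its wire.

\begin{claim}\label{clm:ham}
The order $\prec_\phi$ is promised and satisfies \Cref{lem:embed}(d).
\end{claim}
\begin{proof}
We first check that every run is a path of $G$. Rule (R1) uses a live link of type $i$, rule (R5) uses a live link of type $0$, and rule (R3) uses a splice edge. For (R4), the piece $m_4(c,\kappa)$ is the vertex $\sM_4(p,\kappa)$ on the wire of $c$ with $\kappa-s=\delta^+(c)$. Its birth edge comes from $\sL_1(g)$ on wire $(t+2,j,p,\phi(c^+),\kappa)$. That wire belongs to $c^+$ and has phase $g$, so $\sL_1(g)$ is the last vertex of $P_0(c^+,\kappa)$. For (R2), the death edge at $m_2(c,\kappa)$ goes to $\sR_5(g)$ on wire $(t-2,j,p,\phi(c^-),\kappa)$, which is the first vertex of $P_5(c^-,\kappa)$.

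Next we check the ends of the runs. Every piece of an active inner wire has a piece before it and a piece after it. On an idle inner wire, (R3) puts a piece before $S_1$ and a piece after $S_5$. So each end of a run either lies on an outer wire or is a port of an idle wire. In both cases it is adjacent to all hubs of its stage.

Consecutive vertices lie in different layers only through (R1) and (R5), whose links are live. Rule (R1) uses a link anchored at every cell outside layer $\lambda$.
\end{proof}

\section{Directions of the edges}\label{sec:dir}

We now prove parts (a), (b), and (c) of \Cref{lem:embed}. The first claim is the reason that copying a secret reveals nothing.

\begin{claim}\label{clm:mid}
Let $w$ be a wire of generation $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Unless $w$ is cut at site $(x,\kappa)$ of $S_4$, the stage of $\sM_4(x,\kappa)$ is later than $(t+2,x,\kappa,5)$.
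\item Unless $w$ is cut at site $(x,\kappa)$ of $S_2$, the stage of $\sM_2(x,\kappa)$ is earlier than $(t+1,x,\kappa,1)$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), the stage is $(t+2,\infty)$ if $w$ is idle. If the cut is at an earlier site, the vertex lies in $P_4$, in epoch $t+3$. If the cut is at a later site $(p,\kappa^+)$, the vertex lies in $P_3$, in stage $(t+2,p,\kappa^+,2)$.

For (ii), the stage is $(t,\infty)$ if $w$ is idle. If the cut is at a later site, the vertex lies in $P_1$, in epoch $t$. If the cut is at an earlier site $(p,\kappa^-)$, the vertex lies in $P_2$, in stage $(t+1,p,\kappa^-,4)$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:embed}(a)]
The hub path points forward by construction. Wire edges point forward because stages increase along a wire. Splice edges point forward by (R3).

Consider the birth edge into $\sM_4(x,\kappa)$ on a wire $w$ of generation $t$. Its other endpoint lies in $S_1$ of a wire $(t+2,j,x,\cdot,\kappa)$, so that endpoint has stage $(t+2,x,\kappa,3)$ or $(t+2,x,\kappa,5)$. If $w$ is not cut at this site, \Cref{clm:mid} shows that the edge points into $w$. If it is cut there, the edge is used by (R4) and again points into $w$.

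Likewise, the death edge at $\sM_2(x,\kappa)$ has its other endpoint in stage $(t+1,x,\kappa,1)$ or $(t+1,x,\kappa,3)$. It points out of $w$, by \Cref{clm:mid} if $w$ is not cut at this site and by (R2) if it is.
\end{proof}

\begin{proof}[Proof of \Cref{lem:embed}(b)]
Fix $\tau$ and $x$, and consider the $d$ stages $(\tau,x,\kappa,3)$. A bundle has at most one piece in each of them. Which bundles take part, and which bundle follows which under (R2)--(R5), does not depend on $\kappa$. Neither does the numbering of the runs. Hence, among these stages, the $d$ pieces of one bundle all have the same run number.

The summary $\alpha(\phi)$ records:
\begin{itemize}
\item the set of idle bundles;
\item the phase and the shifts $\delta^+,\delta^-$ of every active outer bundle;
\item for every idle or outer bundle, the run number of each of its at most four piece types whose stage has last coordinate $3$.
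\end{itemize}
There are $\lambda^2K(|\Val|-K)=N/\lambda$ idle bundles and at most $8\lambda K|\Val|\le16N/\lambda$ outer bundles. Each takes $O(q)$ bits, which gives the bound on the number of summaries. The idle bundles determine the values used by each row.

For a vertex on an idle or outer wire, the summary determines its piece and its stage. It also determines its run number. This number is recorded if the stage has last coordinate $3$, equals the phase or the group for $P_1,\dots,P_4$, and can be read off the set of idle bundles in a closing stage. So the position of the vertex among the hubs is determined.

It remains to consider the ports of an active inner wire. The first vertex of $S_i$ lies in $P_{i-1}$ and the last lies in $P_i$, whatever the cuts are. By \Cref{tab:stages}, the stage of $P_{i-1}$ is earlier than the idle stage of $S_i$ for $2\le i\le5$, and the stage of $P_i$ is later than it for $1\le i\le4$. So a port that begins a segment precedes all its hubs, and a port that ends a segment follows them.
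\end{proof}

\begin{proof}[Proof of \Cref{lem:embed}(c)]
Let the link join $u$ on $w$ to $u'$ on $w'$, and let $p$ be the phase of $u$ and $u'$. If the link is live, then the values of its anchor, its partner, and their parents and children determine all cuts of $w$ and $w'$. They therefore determine the stages of $u$ and $u'$. So it suffices to show two things: $u'\prec u$ if the link is not live, and $u\prec u'$ if it is live and the two stages are equal.

Suppose the link has type $0$, with $u=\sM_4(p,\kappa)$. By \Cref{clm:mid}, the stage of $u$ is at least $(t+2,p,\kappa,3)$ and the stage of $u'$ is at most $(t+2,p,\kappa,3)$. The stages are equal only if both wires are cut at these sites. In that case the link is live, and $u\prec u'$ by (R5). Otherwise $u'\prec u$.

Now suppose the link has type $i\in[4]$. Define a set of stages $\Sigma_i$ by
\[
\Sigma_1=\{(t,g,s,5)\},\quad \Sigma_2=\{(t+1,\cdot,\cdot,4)\},\quad \Sigma_3=\{(t+2,\cdot,\cdot,2)\},\quad \Sigma_4=\{(t+3,g,s,1)\},
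\]
where a dot ranges over all possibilities. The piece $P_i$ of either wire, if it exists, has its stage in $\Sigma_i$. If $u$ is not in $P_i$, then it is in $P_{i+1}$ or in an idle $S_{i+1}$, and its stage is later than all of $\Sigma_i$. If $u'$ is not in $P_i$, then it is in $P_{i-1}$ or in an idle $S_i$, and its stage is earlier than all of $\Sigma_i$. In either case $u'$ has an earlier stage than $u$.

So assume that both vertices lie in the pieces $P_i$ of their wires. Then $u$ is not beyond the cut in $S_{i+1}$, and $u'$ is not before the cut in $S_i$. The phases of the two wires thus satisfy
\[
p_w\ \ge\ p\ \ge\ p_{w'} .
\]
If the link is not live, then $p_w>p_{w'}$. The piece on $w'$ then comes first, by its stage when $i\in\{2,3\}$ and by its run number when $i\in\{1,4\}$. If the link is live and the stages are equal, then (R1) places the piece on $w'$ directly after the piece on $w$.
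\end{proof}

Together with \Cref{clm:ham}, this completes the proof of \Cref{lem:embed}.

\section{Few queries find few seeds}\label{sec:seeds}

From here on we use only the statement of \Cref{lem:embed}. Define the \emph{distance} between cells $(t,j,g,p)$ and $(t',j',g',p')$ to be
\[
\max\Bigl\{|j-j'|,\ \frac{|t-t'|}{2q}\Bigr\}\quad\text{if }\{g,p\}=\{g',p'\},
\]
and $\infty$ otherwise. This distance satisfies the triangle inequality and has three further properties.
\begin{enumerate}[label=(D\arabic*)]
\item The labels of two cells at distance at least $1$ consist of disjoint sets of random bits. Indeed, such cells lie in different lineages or are at least $q$ steps apart in one lineage.
\item The partner of a link is at distance exactly $1$ from its anchor. The direction of a link is determined by the values within distance $1$ of its anchor.
\item For an integer $\rho\ge1$, at most $2(2\rho+1)(4q\rho+1)\le30q\rho^2$ cells lie within distance $\rho$ of a given cell.
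\end{enumerate}

Fix a deterministic algorithm that is \emph{given $\alpha(\phi)$ for free}, and run it on $\prec_\phi$. Number its queries in order. A query in round $k$ is a \emph{seed} if it is a live link whose anchor is at distance more than $3k$ from the anchors of all earlier seeds, including those of round $k$. Thus every live link queried in round $k$ has its anchor within distance $3k$ of the anchor of a seed from rounds $1,\dots,k$.

Let
\[
M=\frac{N}{2160\,qr^2}.
\]
We choose $C\ge2160\,C_1$, so that there are at most $2^M$ summaries.

\begin{lemma}\label{lem:seeds}
If the algorithm makes at most $4^qM/12$ queries, then the probability that $\phi$ is valid and there are at least $M$ seeds is at most $2^{1-M}$.
\end{lemma}

\begin{proof}
For a summary $\alpha$ and a set $I$ of query numbers, we define a procedure $\Replay(\alpha,I)$. It may read values of cells, but it makes no queries. It runs the algorithm with summary $\alpha$ and handles round $k$ as follows.
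\begin{enumerate}
\item Go in order through the queries of this round whose numbers are in $I$. Reject unless the query is a link whose anchor is at distance more than $3k$ from all marked cells. Read the values of its anchor and its partner, and reject unless the link is live. Then mark the anchor.
\item Read the values of all cells within distance $3k+1$ of a marked cell.
\item Answer the queries. Fixed edges have known directions, and hub edges are answered from $\alpha$. A link anchored within distance $3k$ of a marked cell is answered from the values read, using (D2). Every other link gets its default direction.
\end{enumerate}
The procedure accepts if it never rejects and every number in $I$ is reached. Suppose that $\phi$ is valid, $\alpha=\alpha(\phi)$, and $I$ is the set of seeds. By induction on the rounds, all answers given by $\Replay(\alpha,I)$ are correct, so it accepts.

\begin{claim}\label{clm:replay}
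For fixed $\alpha$ and $I$, the probability that $\phi$ is valid, $\alpha(\phi)=\alpha$, and $\Replay(\alpha,I)$ accepts is at most $4^{-q|I|}$.
\end{claim}
\begin{proof}
The summary $\alpha$ specifies the size $k_\Gamma$ of every class $\Gamma$. A \emph{reading} is the sequence of cells and values that the procedure sees on some $\phi$ in the event of the claim. Suppose a reading $R$ fixes $b$ of the random bits and contains $u_\Gamma$ distinct cells of class $\Gamma$. Given all labels, the copy numbers are independent uniform bijections. So the probability that $\phi$ has the class sizes $k_\Gamma$ and agrees with $R$ is at most
\[
W(R)=2^{-b}\prod_\Gamma\frac{(k_\Gamma-u_\Gamma)!}{k_\Gamma!}.
\]
It suffices to bound the sum of $W(R)$ over all readings.

To do so, run $\Replay(\alpha,I)$ in a different experiment. When it reads a new cell, draw the undetermined bits of the label uniformly. This identifies the class $\Gamma$ of the cell. Draw the copy number uniformly among those in $[k_\Gamma]$ that have not yet been given out in this class, and reject if there are none. This experiment produces each reading $R$ with probability exactly $W(R)$. Distinct readings are disjoint accepting outcomes, so the sum is at most the probability of acceptance.

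Consider a test in step 1 of round $k$. Every cell read before it is within distance $3k-2$ of a marked cell. The new anchor and its partner are at distance more than $3k-1$ from every marked cell. By (D1) and (D2), their labels consist of $2q$ distinct bits, none of which has been drawn. The link is therefore live with conditional probability at most $4^{-q}$. Acceptance requires $|I|$ such tests to succeed.
\end{proof}

Let $Q\le4^qM/12$ be the query bound. We take a union bound over $\alpha$ and over all $I\subseteq[Q]$ with $|I|\ge M$. By \Cref{clm:replay} and \Cref{prop:binom}, the probability in the lemma is at most
\[
2^M\sum_{i\ge M}\binom Qi4^{-qi}\ \le\ 2^M\sum_{i\ge M}\Bigl(\frac{eQ}{i\,4^q}\Bigr)^i\ \le\ 2^M\sum_{i\ge M}4^{-i}\ \le\ 2^{1-M}.\qedhere
\]
\end{proof}

\section{Final parameters and lower bound}

\begin{lemma}[Full version of \Cref{thm:main}]\label{lem:full}
Let $n$ be sufficiently large and let $1\le r\le n^{1/66}$. There are an $n$-vertex graph, a distribution over its promised orders, and a number $Q_0=\tOm(n^{4/3}/r^{22})$ such that every $r$-round algorithm with at most $Q_0$ queries succeeds with probability $o(1)$. This remains true if each order comes with a prediction of all edge directions that has $\tO(r^8n^{2/3})$ mistakes.
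\end{lemma}

\begin{proof}
The graph of \Cref{lem:embed} has $O(\lambda^2\mu^58^q)$ vertices, which is at most $C_2r^{24}q^{34}8^q$ for a constant $C_2$. Take the largest $q$ for which this is at most $n$. Then $q=\Theta(\log n)$ and $8^q=\widetilde\Theta(n/r^{24})$. Since $r\le n^{1/66}$, we have $2^q\ge n^{1/5}\ge\lambda$, as assumed in \Cref{sec:dist}. To reach exactly $n$ vertices, extend the hub path beyond its last hub; the added edges are fixed.

The hidden order is $\prec_\phi$, where $\phi$ is the random assignment conditioned on being valid. Set $Q_0=4^qM/24$. Since $N=\lambda^6q^44^q$, we have $M\ge r^{10}4^q$, and so
\[
Q_0\ \ge\ \frac{r^{10}16^q}{24}\ =\ \tOm\Bigl(r^{10}\Bigl(\frac{n}{r^{24}}\Bigr)^{4/3}\Bigr)\ =\ \tOm\Bigl(\frac{n^{4/3}}{r^{22}}\Bigr).
\]

Take a deterministic $r$-round algorithm with at most $Q_0$ queries, and give it $\alpha(\phi)$. Add one more round. In it, for each cell, query a link anchored at that cell whose endpoints are consecutive in the output, if there is one. This adds at most $N$ queries. We have $N\le Q_0$ because $4^q\ge\lambda^2\ge24\cdot2160\,qr^2$. So \Cref{lem:seeds} applies to the extended algorithm.

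Suppose the output is correct. By \Cref{lem:embed}(d), the added round queries a live link anchored at each of at least $N/2$ cells. Each of these cells is within distance $3(r+1)\le6r$ of the anchor of a seed. By (D3), the number of seeds is at least
\[
\frac{N/2}{30q(6r)^2}=M .
\]
By \Cref{lem:seeds} and \Cref{clm:valid}, the success probability is therefore at most $2^{2-M}=o(1)$. Averaging extends this to randomized algorithms.

For the last statement, predict the true direction of every fixed edge and hub edge, and the default direction of every link. This prediction is a function of $\alpha(\phi)$, which the algorithm already has. It errs only on live links. Each cell is the anchor of at most $5d^3$ live links, and $5Nd^3=\tO(r^{24}4^q)=\tO(r^8n^{2/3})$.
\end{proof}

For $r>n^{1/66}$, the bound in \Cref{thm:main} is at most $n$, and it follows from the $\Omega(n\log n)$ bound for the complete graph. This proves \Cref{thm:main}.

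\begin{thebibliography}{JWWZ23}
\small
\bibitem[AA88]{AA} N.~Alon and Y.~Azar. The average complexity of deterministic and randomized parallel comparison-sorting algorithms. \emph{SIAM J. Comput.}, 17(6), 1988.
\bibitem[AAV86]{AAV} N.~Alon, Y.~Azar, and U.~Vishkin. Tight complexity bounds for parallel comparison sorting. \emph{FOCS}, 1986.
\bibitem[AKS83]{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 3(1), 1983.
\bibitem[BF26]{BF} S.~Behnezhad and S.~Ferrante. Optimal generalized sorting in polynomial time. arXiv:2612.27929, 2026.
\bibitem[CCK21]{CCK} D.~Chakrabarty, Y.~Chen, and S.~Khanna. A polynomial lower bound on the number of rounds for parallel submodular function minimization. \emph{FOCS}, 2021.
\bibitem[DM26]{DM} M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.
\bibitem[GT00]{GT} R.~Gennaro and L.~Trevisan. Lower bounds on the efficiency of generic cryptographic constructions. \emph{FOCS}, 2000.
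\bibitem[HH81]{HH} R.~H\"aggkvist and P.~Hell. Parallel sorting with constant time for comparisons. \emph{SIAM J. Comput.}, 10(3), 1981.
\bibitem[HKK11]{HKK} Z.~Huang, S.~Kannan, and S.~Khanna. Algorithms for the generalized sorting problem. \emph{FOCS}, 2011.
\bibitem[JWWZ23]{JWWZ} S.~H.-C.~Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang. Algorithms for the generalized poset sorting problem. arXiv:2304.01623, 2023.
\bibitem[KMS98]{KMS} J.~Koml\'os, Y.~Ma, and E.~Szemer\'edi. Matching nuts and bolts in $O(n\log n)$ time. \emph{SIAM J. Discrete Math.}, 11(3), 1998.
\bibitem[KN21]{KN} W.~Kuszmaul and S.~Narayanan. Stochastic and worst-case generalized sorting revisited. \emph{FOCS}, 2021.
\bibitem[KPS26]{KPS} Khanna, Putterman, and Song. Preprint, 2026. Cited as described in \cite{BF,DM}.
\bibitem[KUW88]{KUW} R.~M.~Karp, E.~Upfal, and A.~Wigderson. The complexity of parallel search. \emph{J. Comput. Syst. Sci.}, 36(2), 1988.
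\bibitem[KW82]{KW} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2), 1982.
\bibitem[LRSZ21]{LRSZ} P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang. Generalized sorting with predictions. \emph{SOSA}, 2021.
\bibitem[Mum26]{Mum} Mumey. Preprint, 2026. Cited as described in \cite{DM}.
\bibitem[NW93]{NW} N.~Nisan and A.~Wigderson. Rounds in communication complexity revisited. \emph{SIAM J. Comput.}, 22(1), 1993.
\bibitem[Val75]{Val} L.~G.~Valiant. Parallelism in comparison problems. \emph{SIAM J. Comput.}, 4(3), 1975.
\end{thebibliography}

\appendix

\section{Standard Inequalities}\label{sec:ineq}

\begin{proposition}[Chernoff]\label{prop:chernoff}
Let $X$ be a sum of independent $\{0,1\}$ variables, and let $0<\varepsilon\le1$. Each of $\Pr[X\ge(1+\varepsilon)\mathbb EX]$ and $\Pr[X\le(1-\varepsilon)\mathbb EX]$ is at most $\exp(-\varepsilon^2\,\mathbb EX/3)$.
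\end{proposition}

\begin{proposition}\label{prop:binom}
For positive integers $Q$ and $i$, we have $\binom Qi\le(eQ/i)^i$.
\end{proposition}

\section{An algorithm with polylogarithmically many rounds}\label{sec:upper}

This appendix proves \Cref{thm:upper}. Its tools are adapted from earlier work. \Cref{lem:local} is a parallel version of the per-vertex predictor of \cite{JWWZ}. \Cref{lem:lists} is a fingerprint argument of the kind introduced by Kleitman and Winston \cite{KW}. Trapping mistakes in a small edge set with a short description is the method behind the near-linear algorithms \cite{KPS,Mum,DM,BF}. We use it to leave only $\tO(\sqrt n)$ vertices with mistakes, at which point the sequential procedure of \cite{LRSZ} is not needed.

Notation here is independent of the main text. We write $C$ for a large constant, and ``with high probability'' allows any fixed inverse polynomial failure probability. A \emph{mistake at $v$} is an edge predicted to point from $u$ to $v$ although $v\prec u$.

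\begin{lemma}\label{lem:local}
With $\tO(n^{3/2})$ queries in $O(\log n)$ rounds, one can find a prediction that with high probability has $O(\sqrt n\log n)$ mistakes at every vertex.
\end{lemma}
\begin{proof}
Start with $F=E$ and repeat the following. Query $Cn^{3/2}\log n$ uniformly random edges of $F$, and orient $F$ by any total order consistent with the answers. By a union bound over the $n!$ orders, there are at most $|F|/(8\sqrt n)$ mistakes in $F$. Next, query each edge of $F$ independently with probability $C\log n/\sqrt n$, and flag each vertex at which at least $(C/2)\log n$ mistakes are seen. By \Cref{prop:chernoff}, every vertex with at least $\sqrt n$ mistakes in $F$ is flagged, and no vertex with at most $\sqrt n/4$ is.

At most $|F|/(2n)$ vertices are flagged. Keep in $F$ only the edges predicted to enter them, and make the other predictions final. This halves $|F|$ and adds fewer than $\sqrt n$ final mistakes at each vertex. After $O(\log n)$ repetitions, $F$ is empty.
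\end{proof}

A \emph{request} is a pair $(v,B)$, where $B$ is a nonempty set of neighbors of $v$. It is \emph{positive} if some $u\in B$ satisfies $v\prec u$, and it is \emph{solved} once such a $u$ is found.

Fix a family of at most $n^2$ requests and an integer $\ell\ge1$. An \emph{$\ell$-description} is a sequence $Z=(Z_1,\dots,Z_z)$ with $z\le n/\ell$, where each $Z_i$ is the set of some request with one element removed. There are at most $\exp(4(n/\ell)\log n)$ such sequences. The \emph{list} of $(v,B)$ under $Z$ is $B\setminus(Z_1\cup\dots\cup Z_i)$ for the least $i\ge0$ at which this set has size at most $\ell$. The list is empty if there is no such $i$.

\begin{lemma}\label{lem:lists}
Under some $\ell$-description, the list of every request $(v,B)$ contains the $\prec$-largest element of $B$.
\end{lemma}
\begin{proof}
Process the requests in increasing order of $\max B$. If more than $\ell$ elements of $B$ lie outside the sets chosen so far, append $B\setminus\{\max B\}$ to $Z$. Each appended set covers at least $\ell$ new vertices, so $z\le n/\ell$. Just after $B$ is processed, at most $\ell$ of its elements are uncovered. One of them is $\max B$, because every covered vertex is smaller. The list of the request is taken at this point or earlier, so it contains $\max B$.
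\end{proof}

\begin{lemma}\label{lem:search}
Suppose there are at most $\rho\le n^2$ requests, each with a set of size at most $a$. Let $1\le f\le\rho$, and let $\ell_0\le n$ be a power of two. With $\tO(n\rho/f+na/\ell_0+\rho\ell_0)$ queries in $O(\log^2n)$ rounds, one can with high probability leave fewer than $f$ positive requests unsolved.
\end{lemma}
\begin{proof}
We describe a pass of $O(\log n)$ rounds that solves at least half of the positive requests, provided there are at least $f$ of them. Running $O(\log n)$ passes, each on the requests still unsolved, proves the lemma.

Say that $(v,B)$ is \emph{caught} if its current list contains a vertex later than $v$. Initially the list is all of $B$, so every positive request is caught. We then go through the powers of two $\ell$ with $\ell_0\le\ell<n$ in decreasing order, replacing lists of size at most $2\ell$ by lists of size at most $\ell$.

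Let $k=\lceil C(n/\ell)\log^2n\rceil$. Draw $\lceil8k\rho/f\rceil$ requests uniformly with replacement, and query their current lists. Keep the first $k$ draws that are caught, ending the pass if there are fewer. Query the full sets of the kept requests. Take as new lists those of any $\ell$-description that catches all kept requests. One exists by \Cref{lem:lists}.

Suppose at least $f/2$ requests are caught before this step. By \Cref{prop:chernoff}, we obtain $k$ kept requests with high probability. They are independent and uniform among the caught requests. A description that loses more than a $1/(4\log n)$ fraction of the caught requests catches all $k$ with probability at most $\exp(-k/(4\log n))$. By a union bound, no such description is chosen. There are at most $2\log n$ steps, so at least half of the positive requests stay caught throughout. We finish the pass by querying all final lists.

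A step costs $O(k\ell\rho/f+ka)=\tO(n\rho/f+na/\ell_0)$ queries, and the final lists cost at most $\rho\ell_0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:upper}]
Take the prediction of \Cref{lem:local}. Let $B_v$ be the set of predicted in-neighbors of $v$, and remove a vertex from $B_v$ when its edge is found to be a mistake. Let $w_v$ be the number of mistakes remaining in $B_v$. Initially $w_v\le U$ for a power of two $U=O(\sqrt n\log n)$.

For $h=U,U/2,\dots,1$, repeat the following $C\log n$ times. Split every $B_v$ into $h$ parts by placing its elements independently and uniformly, and make each nonempty part a request. With high probability, all parts have size at most $a=O((n/h)\log n)$. Apply \Cref{lem:search} with $\rho=nh$, $f=h\sqrt n$, and $\ell_0$ the least power of two that is at least $\max\{1,\sqrt n/h\}$. Each application uses $\tO(n^{3/2})$ queries, and together they take $O(\log^4n)$ rounds.

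Call $v$ \emph{unlucky} if, in some repetition, at least $h/8$ of its positive requests remain unsolved. Each repetition makes at most $8\sqrt n$ vertices unlucky, so there are $O(\sqrt n\log^2n)$ in total.

We claim that every other vertex has $w_v\le h/2$ after the repetitions with parameter $h$. By induction, $w_v\le h$ before them. While $w_v>h/2$, the expected number of positive requests at $v$ is at least $(1-e^{-1/2})h>0.39h$. This number never exceeds $h$, so it is at least $h/4$ with probability at least $1/6$, whatever happened earlier. When that occurs and $v$ is not unlucky, $w_v$ drops by more than $h/8$. Four such repetitions suffice, so the claim holds with high probability. Taking $h=1$ shows that only unlucky vertices still have mistakes.

Reverse all discovered mistakes in the prediction. An edge of the true path is now predicted wrongly only if its earlier endpoint is unlucky. So the predicted digraph can be covered by $\tO(\sqrt n)$ vertex-disjoint directed paths. Compute a smallest such cover, and query its edges in one round. Each vertex is entered by at most one of these edges, and that edge can be wrong only if the vertex is unlucky. Deleting the wrong edges leaves a partition of $V$ into $\tO(\sqrt n)$ chains whose orders are verified.

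Finally, for every vertex and every chain in parallel, binary search among the neighbors of the vertex on that chain. This takes $\tO(n^{3/2})$ queries in $O(\log n)$ rounds. It determines the direction of every edge, and hence the hidden order.
\end{proof}

\end{document}
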